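\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Ts}{T_\sharp}
\newcommand{\Ker}{\operatorname{Ker}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Sharp Endpoint Estimates and One-Sided Cancellation\\ for Two-Sided Singular Integrals}
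\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the operators in Street's algebra of two-sided singular integrals on a stratified group act on rearrangement invariant spaces. They, and their maximal truncations, are of weak type $L\log L$, have $L^p$ norms $O(\max(p,p')^2)$, and satisfy a pointwise rearrangement inequality. On every non-abelian group all three estimates are optimal. The upper bounds require only H\"older regularity, and extend to any number of commuting group actions. We also show that the simultaneous cancellation condition which defines the algebra is equivalent to a one-sided condition on the operator and on its adjoint.
\end{abstract}

\section{Introduction}

Let $G$ be a stratified Lie group. A Calder\'on-Zygmund kernel on $G$ produces a left invariant or a right invariant singular integral, according to the side on which one convolves. Products of the two kinds are examples of two-sided convolution operators,
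\[
Tf(x)=\int K(y,z)f(z^{-1}xy^{-1})\,dy\,dz,
\]
where $K$ is a product kernel on $G\times G$. Street \cite{St08} placed all of these in an intrinsically defined algebra $\sA$, whose elements are pseudolocal and bounded on $L^p$ for $1<p<\infty$. Membership in $\sA$ is tested by applying bump functions on both sides of the operator at once.

We strengthen the conclusion of this theorem and weaken its hypothesis. Write $f^*$ for the decreasing rearrangement of $|f|$. We prove that every $T\in\sA$ satisfies
\begin{equation}\label{EqnIntro}
(Tf)^*(t)\le C\int_0^\infty f^*(s)\Big(1+\Big|\log\frac st\Big|\Big)\frac{ds}{\max(s,t)}.
\end{equation}
The same is true of the maximal truncations of $T$, and of the operators in a larger algebra which requires only H\"older regularity. If $G$ is not abelian, the product of a left and a right Riesz transform saturates (\ref{EqnIntro}), for every profile $f^*$ and at every $t$. If $G$ is abelian, the optimal inequality is (\ref{EqnIntro}) without the logarithm. In particular, all operators in $\sA$ are of weak type $(1,1)$ precisely when $G$ is abelian.

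As for the hypothesis, Section 10 of \cite{St08} asks whether it is enough to test on one side at a time, and gives reasons to expect that it is not. We show that it is enough.

On product spaces, endpoint estimates have a long history. The local $L\log L$ estimate for the maximal double Hilbert transform goes back to Zygmund \cite{Zy} and C.~Fefferman \cite{CFe}, and R.~Fefferman \cite{RFe} treated bi-parameter Calder\'on-Zygmund operators. Cowling, Lee, Li and Pipher \cite{CLLP} proved the global estimate on a product of two stratified groups, and Han, Lee, Li and Wick \cite{HLLW} treated the flag setting. See \cite{BP} for Marcinkiewicz multipliers and further references. Sukochev, Tulenov and Zanin \cite{STZ} found the optimal distributional estimates for the multiple Hilbert transform, and (\ref{EqnIntro}) has the same form as their bound. These results do not cover $\sA$. The relative position of the left and right balls changes from point to point, and transference from $G\times G$ reaches only the convolution operators. The later theory in \cite{St14} includes many more geometries but, to our knowledge, stays in the range $1<p<\infty$.

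Our upper bound uses no covering lemma, and this lets it work for any number of commuting actions. It combines almost diagonal estimates and maximal functions with exponent below $1$, in the manner of \cite{Pe,ST,FJ}, with the stopping argument behind the atomic decomposition of \cite{ChF}. The lower bound is a limiting argument in the spirit of de Leeuw \cite{dL}. That a product of singular integrals with different homogeneities can fail to be of weak type $(1,1)$ was shown by Phong and Stein \cite{PS}.

\section{Statement of Results}\label{SectionResults}

Let $Q$ be the homogeneous dimension of $G$, and let $X^{(1)},\dots,X^{(n)}$ be a basis of the first layer $V_1$ of its Lie algebra. The subscripts $L$ and $R$ indicate left and right invariant vector fields. We write $\nabla_L,\nabla_R$ for the gradients, $\sL_L,\sL_R\ge0$ for the sub-Laplacians, and $\sS_0$ for the Schwartz functions with all moments zero.

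We begin by recalling $\sA$, with the two scales of \cite{St08} written as $2^{j_1},2^{j_2}$. For $J=(j_1,j_2)\in\R^2$ and a pair $\alpha=(\alpha',\alpha'')$ of ordered multi-indices, put
\[
\nabla_J^\alpha=(2^{-j_1}\nabla_L)^{\alpha'}(2^{-j_2}\nabla_R)^{\alpha''},\qquad \deg\alpha=(|\alpha'|,|\alpha''|).
\]
Let $d_J$ be the Carnot-Carath\'eodory distance generated by $2^{-j_1}\nabla_L$ and $2^{-j_2}\nabla_R$, let $V_J(x,s)$ be the volume of the $d_J$ ball with center $x$ and radius $s$, and set
\[
B_J^m(x,y)=\frac{(1+d_J(x,y))^{-m}}{V_J(x,1+d_J(x,y))}.
\]
The symbol $\phi_J^x$ denotes a \emph{bump function of order $M$}: a smooth function supported where $d_J(x,\cdot)<1$, with $|\nabla_J^\alpha\phi_J^x|\le V_J(x,1)^{-1}$ for $|\alpha'|+|\alpha''|\le M$. The coordinatewise minimum of $J$ and $K$ is $J\wedge K$.

\begin{defn}[\cite{St08}, Definition 2.2]\label{DefnA}
A continuous linear map $T:\sS(G)\to\sS(G)'$ is in $\sA$ if for each $m\ge0$ there is an $N_0$ with the following property. Whenever both entries of $\deg\alpha+\deg\beta$ are at least $N_0$, there are $C,M$ such that
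\begin{equation}\label{EqnTwoSided}
\big|\langle\phi_J^x,\nabla_{J\wedge K}^\alpha T\nabla_{J\wedge K}^\beta\phi_K^y\rangle\big|\le CB_{J\wedge K}^m(x,y)
\end{equation}
for all $J,K,x,y$ and all bump functions of order $M$.
\end{defn}

\begin{defn}\label{DefnOneSided}
We say that $T$ satisfies the \emph{one-sided condition} if Definition \ref{DefnA} holds with (\ref{EqnTwoSided}) replaced by
\begin{equation}\label{EqnOneSided}
\big|\nabla_K^\alpha T\nabla_K^\beta\phi_K^y(x)\big|\le CB_K^m(x,y).
\end{equation}
We write $T\in\sA''$ if both $T$ and $T^*$ satisfy it.
\end{defn}

The larger algebra makes sense in a more general setting. Let $G_1,\dots,G_\nu$ be stratified groups, with homogeneous dimensions $Q_\mu$ and Carnot-Carath\'eodory norms $|\cdot|$, and let $Q_*=\max Q_\mu$. Suppose that $\bG=G_1\times\dots\times G_\nu$ acts smoothly on a manifold $X$, preserving a smooth positive measure, and that no factor $G_\mu$ fixes a nonzero element of $L^2(X)$. For $\phi\in L^1(\bG)$ and $J\in\Z^\nu$ put
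\[
\pi(\phi)f(x)=\int\phi(\by)f(\by^{-1}\cdot x)\,d\by,\qquad
\phi^{(J)}(\by)=2^{\sum j_\mu Q_\mu}\phi(2^{j_1}y_1,\dots,2^{j_\nu}y_\nu).
\]
The sub-Laplacians of the $G_\mu$ induce commuting, injective, self-adjoint operators $\sL_\mu$ on $L^2(X)$. The \emph{two-sided setting} is the case $X=G$, $\bG=G\times G$, $(y,z)\cdot x=zxy^{-1}$. There $\sL_1=\sL_L$ and $\sL_2=\sL_R$.

Fix a real, even $\psi\in C^\infty(\R)$, supported where $\frac12\le|\lambda|\le2$, with $\sum_j\psi(2^{-j}\lambda)^2=1$ for $\lambda\ne0$. Define
\begin{gather*}
D_J=\prod_\mu\psi\big(2^{-j_\mu}\sqrt{\sL_\mu}\big),\qquad Sf=\Big(\sum_J|D_Jf|^2\Big)^{1/2},\\
w^\epsilon(\by)=\prod_\mu(1+|y_\mu|)^{-Q_\mu-\epsilon},\qquad w_J^\epsilon=(w^\epsilon)^{(J)},\qquad W_J^\epsilon=\pi(w_J^\epsilon).
\end{gather*}
Thus $\sum_JD_J^2$ is the identity. We put $|J|=\sum|j_\mu|$. For operators $A$ and $W$, the notation $|A|\le W$ means that $|Af|\le W|f|$ for all $f\in L^2$.

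\begin{defn}\label{DefnFamily}
Let $\epsilon>0$. A bounded operator $T$ on $L^2(X)$ is in $\sA_\epsilon$ if
\[
|D_JTD_K|\le C2^{-\epsilon|J-K|}W_{J\wedge K}^\epsilon\qquad(J,K\in\Z^\nu).
\]
Bounded operators $E_J$, $J\in\Z^\nu$, form an \emph{$\epsilon$-family} with constant $C$ if
\[
|D_IE_JD_K|\le C2^{-\epsilon(|I-J|+|K-J|)}W_{I\wedge J\wedge K}^\epsilon\qquad(I,J,K\in\Z^\nu).
\]
For such a family we write $T=\sum_JE_J$ and $\Ts f=\sup_R\big|\sum_{J\in R}E_Jf\big|$, where $R$ ranges over the finite rectangles in $\Z^\nu$.
\end{defn}

We will see in Section \ref{SectionAlgebra} that $\sum_JE_J$ converges, that every element of $\sA_\epsilon$ is the sum of an $\epsilon$-family, and that $\sA_+=\bigcup_{\epsilon>0}\sA_\epsilon$ is an algebra. Our first theorem removes the simultaneous cancellation condition.

\begin{thm}\label{ThmEquiv}
In the two-sided setting, $\sA=\sA''$. Each element of this class agrees on $\sS_0$ with a unique bounded operator on $L^2$, and the operators so obtained are exactly those in $\bigcap_{\epsilon>0}\sA_\epsilon$.
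\end{thm}

As in \cite{St08}, we identify an element of $\sA$ with this bounded operator. Let $\sigma=\nu$, except in the two-sided setting over an abelian group, where we let $\sigma=1$. Put
\[
\sC_\sigma g(t)=\int_0^\infty g(s)\Big(1+\Big|\log\frac st\Big|\Big)^{\sigma-1}\frac{ds}{\max(s,t)}.
\]
This is comparable to the $\sigma$th power of Calder\'on's operator $\sC_1$ (see \cite{BS}), and $\sC_\sigma g(2t)\approx\sC_\sigma g(t)$ for $g\ge0$. The next two theorems are our main results.

\begin{thm}\label{ThmMain}
Let $\{E_J\}$ be an $\epsilon$-family. There is a constant $C$ such that, for all $f\in L^2(X)$,
\begin{align}
|\{\Ts f>\lambda\}|&\le C\int\frac{|f|}\lambda\log^{\sigma-1}\Big(e+\frac{|f|}\lambda\Big)&&(\lambda>0),\label{EqnWeak}\\
\|\Ts f\|_p&\le C\max(p,p')^\sigma\|f\|_p&&(1<p<\infty),\label{EqnLp}\\
(\Ts f)^*(t)&\le C\,\sC_\sigma f^*(t)&&(t>0).\label{EqnRearr}
\end{align}
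Moreover, for $Q_*/(Q_*+\epsilon)<p\le1$ one has the Hardy space estimate
\begin{equation}\label{EqnHardy}
\|\Ts f\|_p+\|S(Tf)\|_p\le C_p\|Sf\|_p.
\end{equation}
\end{thm}

Since $|Tf|\le\Ts f$, these estimates hold for every $T\in\sA_+$. For $T\in\sA$, (\ref{EqnHardy}) holds for all $0<p\le1$.

Return to the two-sided setting, and let $\sR_L=X_L^{(1)}\sL_L^{-1/2}$ and $\sR_R=X_R^{(1)}\sL_R^{-1/2}$. If $G$ is abelian, put $T_0=\sR_L$. Otherwise, order the basis so that $X^{(1)}$ is not central, and put $T_0=\sR_L\sR_R$. Riesz transforms have Calder\'on-Zygmund kernels \cite{Fo}, so $T_0\in\sA$ by \cite{St08}.

\begin{thm}\label{ThmSharp}
There is a $c>0$ such that, for every nonincreasing, right continuous $g:(0,\infty)\to[0,\infty)$, there are $f_k\in L^2(G)$ with $f_k^*\le g$ and
\[
\liminf_{k\to\infty}(T_0f_k)^*(t)\ge c\,\sC_\sigma g(t)\qquad\text{for all }t>0.
\]
\end{thm}

\begin{cor}\label{CorRI}
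In the two-sided setting the following hold.
\begin{enumerate}
\item Let $Y,Z$ be rearrangement invariant quasi-Banach function spaces on $(0,\infty)$, where $Z$ has the Fatou property. The estimate $\|(Tf)^*\|_Z\lesssim\|f^*\|_Y$, $f\in L^2$, holds for every $T\in\sA$ if and only if it holds for $T_0$, and if and only if $\|\sC_\sigma g\|_Z\lesssim\|g\|_Y$ for all nonincreasing $g\ge0$.
\item $\|T_0\|_{L^p\to L^p}\approx\max(p,p')^\sigma$ for $1<p<\infty$.
\item Suppose $\Phi$ is nondecreasing, $\Phi(0)=0$, and $|\{|T_0f|>1\}|\le\int\Phi(|f|)$ for all $f\in L^2$. Then $\Phi(s)\gtrsim s\log^{\sigma-1}s$ for large $s$.
\end{enumerate}
\end{cor}

Theorems \ref{ThmEquiv}, \ref{ThmMain} and \ref{ThmSharp} are proved in Sections \ref{SectionEquiv}, \ref{SectionEndpoint} and \ref{SectionSharp}, respectively. Corollary \ref{CorAE} extends the operators beyond $L^2$ and gives almost everywhere convergence of the truncations.

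We finish with some conventions. Implicit constants never depend on scales, points or functions. For a scalar $l$, $J+l$ is obtained by adding $l$ to every entry of $J$. We write $\Ker A$ for the Schwartz kernel of $A$. Inequalities $|A|\le W$ may be composed, and they pass to $A^*$ when $W$ is self-adjoint, as $W_J^\epsilon$ is. We omit the superscript $\epsilon$ when it is fixed. Results of \cite{St08} are numbered as in the arXiv version.

\section{Littlewood-Paley Theory}\label{SectionLP}

This section collects the tools we need, in the general setting. If $F\in\sS(\R)$ is even, then $F(2^{-j}\sqrt{\sL_\mu})$ is the action of the $L^1$ normalized dilate, by $2^j$, of a Schwartz function on $G_\mu$ with integral $F(0)$ \cite{Hu,Ma}. This function is supported in the unit ball when $\widehat F$ is supported in $[-1,1]$, by finite propagation speed \cite{Me}.

By a \emph{Schwartz operator of scale $J$} we mean $\pi(\phi^{(J)})$, with $\phi\in\sS(\bG)$ independent of $J$. The operator $D_J$ is an example. Any such operator is dominated by a multiple of $W_J^N$, for every $N$.

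Let $U_J=\{\by:|y_\mu|\le2^{-j_\mu}\text{ for all }\mu\}$, and define
\[
A_J=\pi\big(|U_J|^{-1}\chi_{U_J}\big),\qquad \sM f=\sup_JA_J|f|,\qquad \sM_rf=\sM(|f|^r)^{1/r}.
\]

\begin{lemma}\label{LemmaW}
Fix $\epsilon>0$. Then:
\begin{enumerate}
\item[(a)] $W_JW_K\lesssim W_{J\wedge K}$.
\item[(b)] $w_J\le2^{\epsilon|J-K|}w_K$ if $J\le K$.
\item[(c)] $w_J(\by^{-1}\bz)\lesssim w_J(\bz)$ if $\by\in U_J$.
\item[(d)] $W_J\approx\sum_{L\in\N^\nu}2^{-\epsilon|L|}A_{J-L}$. In particular, $W_J|f|\lesssim\sM f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Everything factors, so we may take $\nu=1$. Then $w_j(y)=2^{-j\epsilon}(2^{-j}+|y|)^{-Q-\epsilon}$, from which (b), (c) and (d) follow. For (a), let $j\le k$ and consider $\int w_j(yz^{-1})w_k(z)\,dz$. Where $|z|\le\frac12(2^{-j}+|y|)$, the first factor is $\lesssim w_j(y)$. Elsewhere the second factor is $\lesssim w_j(y)$. The remaining factor is integrable in both cases. The case $k<j$ follows by taking adjoints.
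\end{proof}

\begin{lemma}\label{LemmaClassical}
\begin{enumerate}
\item[(a)] $\sM$ is bounded on $L^q(X;\ell^s)$ for $1<q,s<\infty$, and on $L^q(X)$ uniformly for $q\ge2$.
\item[(b)] Let $\kappa\in\sS(G_\mu)$ have integral zero. For $h$ with values in a Hilbert space, let $Vh$ be the $\ell^2$ valued function obtained by letting the dyadic dilates of $\kappa$ act on $h$. Then
\[
|\{|Vh|>s\}|\lesssim\int\min\big(|h|/s,\ |h|^3/s^3\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
$\sM$ is dominated by the composition of the maximal operators of the $\nu$ factors. When $G_\mu$ acts on itself, the Fefferman-Stein inequality, and the weak $(1,1)$ and $L^3$ bounds for $V$, are classical; see \cite{GLY}. They pass to $X$ by Calder\'on's transference \cite{Ca}. Namely, keep finitely many scales and approximate the kernels in $L^1$ by compactly supported ones. Apply the inequality on $G_\mu$ to $y\mapsto h(y\cdot x)$, cut off to a large ball. Then integrate in $x$, divide by the volume of the ball, and let its radius tend to infinity. Part (b) now follows by splitting $h$ at height $s$.
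\end{proof}

For $0<p<1$ and integers $k\ge0$, put
\[
\Theta_p(s)=\min(s^p,s^2),\qquad
\Psi_k(s)=\begin{cases}s^2,&s\le1,\\ s(1+\log s)^k,&s\ge1.\end{cases}
\]
The exponent $\sigma$ enters the upper bounds only through the next lemma.

\begin{lemma}\label{LemmaSquare}
$\int\Theta_p(Sf)\lesssim\int\Psi_{\sigma-1}(|f|)$ for $f\in L^2(X)$.
\end{lemma}
\begin{proof}
Write $\Psi_{-1}=\Theta_p$. For $k\ge-1$ we have $\Psi_k'(s)\lesssim\Psi_k(s)/s$, and a direct calculation gives
\[
u\int_0^u\Psi_k(s)s^{-2}\,ds+u^3\int_u^\infty\Psi_k(s)s^{-4}\,ds\lesssim\Psi_{k+1}(u).
\]
Hence Lemma \ref{LemmaClassical}(b) yields $\int\Psi_k(|Vh|)\lesssim\int\Psi_{k+1}(|h|)$. Since $Sf=|V_\nu\cdots V_1f|$ for operators $V_\mu$ of this kind, $\nu$ applications give the result when $\sigma=\nu$.

In the two-sided setting over an abelian group, $\sL_L=\sL_R$, and so $D_{(j,k)}=0$ unless $|j-k|\le1$. Thus $Sf$ is bounded by a sum of three functions of the form $|Vf|$, and one application suffices.
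\end{proof}

Next is a form of Peetre's inequality. The proof is the usual one \cite{Pe,ST}, carried out along orbits.

\begin{lemma}\label{LemmaPeetre}
Let $Q_*/(Q_*+\epsilon)<r<1$. There is a $\delta<\epsilon$ such that, for $f\in L^2$ and $L\le K$,
\[
W_L^\epsilon|D_Kf|\lesssim2^{\delta|K-L|}\sM_r(D_Kf).
\]
\end{lemma}
\begin{proof}
Choose $a>Q_*/r$ with $\delta:=a(1-r)<\epsilon$. Put $g=D_Kf$, $\omega(\by)=\prod(1+2^{k_\mu}|y_\mu|)^a$, and $\Lambda=2^{\sum k_\mu Q_\mu}$. Using a multiplier equal to $1$ on the support of $\psi$, we write $g=\pi(\phi^{(K)})g$ with $\phi$ Schwartz.

For almost every $x$, the function $F(\by)=g(\by\cdot x)$ satisfies $F=\phi^{(K)}*F$ and $\int|F|/\omega<\infty$. The latter holds because $\omega^{-1}$ is integrable and $g\in L^2$. Since $\omega(\bz)\le\omega(\by)\omega(\by\bz^{-1})$ and $|\phi^{(K)}|\omega\lesssim\Lambda$, we find
\[
\Gamma:=\operatorname*{ess\,sup}\frac{|F|}\omega\lesssim\Lambda\int\frac{|F|}\omega\le\Gamma^{1-r}\Lambda\int\frac{|F|^r}{\omega^r}\lesssim\Gamma^{1-r}\sM(|g|^r)(x).
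\]
The last step uses $ar>Q_*$. The first inequality shows that $\Gamma$ is finite, so $\Gamma\lesssim\sM_rg(x)$. Finally, $w_L^\epsilon\omega^{1-r}\le2^{\delta|K-L|}w_L^{\epsilon-\delta}$, and therefore
\[
W_L^\epsilon|g|(x)\le\Gamma^{1-r}\int w_L^\epsilon\,\omega^{1-r}|F|^r\lesssim2^{\delta|K-L|}\Gamma^{1-r}\sM(|g|^r)(x).\qedhere
\]
\end{proof}

\begin{lemma}\label{LemmaLacunary}
Let $u_J\in D_JL^2$, with all but finitely many equal to zero. Then
\[
\sup_R\Big|\sum_{J\in R}u_J\Big|\lesssim\sum_{c\in(\Z/3\Z)^\nu}\sM\Big(\sum_{J\equiv c}u_J\Big).
\]
The $L^2$ norm of the left side is $\lesssim(\sum\|u_J\|_2^2)^{1/2}$.
\end{lemma}
\begin{proof}
We may assume that only one class $c$ occurs, and that $R=\prod[a_\mu,b_\mu]$ with $a_\mu\equiv b_\mu\equiv c_\mu$. Let $\varphi$ be smooth and even, equal to $1$ on $[-1,1]$, and supported in $[-2,2]$. Comparing supports, we have
\[
\sum_{J\in R}u_J=\prod_\mu\Big[\varphi\big(2^{-b_\mu-1}\sqrt{\sL_\mu}\big)-\varphi\big(2^{-a_\mu+2}\sqrt{\sL_\mu}\big)\Big]\sum_Ju_J.
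\]
The product is a signed sum of $2^\nu$ Schwartz operators, each dominated by $\sM$. The last assertion follows because the $u_J$ in one class are orthogonal.
\end{proof}

\section{The Algebra $\sA_+$}\label{SectionAlgebra}

Let $\{E_J\}$ be an $\epsilon$-family and $f\in L^2$. For $\bm,\bn\in\Z^\nu$ we write
\begin{equation}\label{EqnPieces}
I=J+\bm,\qquad K=J+\bn,\qquad a_I^{\bm,\bn}=(D_IE_JD_K)D_Kf.
\end{equation}
Then $E_Jf=\sum_{\bm,\bn}D_Ia_I^{\bm,\bn}$ and $\|a_I^{\bm,\bn}\|_2\lesssim2^{-\epsilon(|\bm|+|\bn|)}\|D_Kf\|_2$.

\begin{prop}\label{PropAlgebra}
Let $0<\epsilon'<\epsilon$.
\begin{enumerate}
\item[(a)] If $\{E_J\}$ is an $\epsilon$-family and $f\in L^2$, then $\sum E_Jf$ converges unconditionally in $L^2$, and $\sum_{J\in R}E_Jf$ converges almost everywhere as $R\uparrow\Z^\nu$. The sum $T$ is in $\sA_{\epsilon'}$.
\item[(b)] Every $T\in\sA_\epsilon$ is the sum of the $\epsilon$-family $\{D_J^2T\}$.
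\item[(c)] If $T,T'\in\sA_\epsilon$, then $T^*\in\sA_\epsilon$ and $TT'\in\sA_{\epsilon'}$.
\end{enumerate}
\end{prop}
\begin{proof}
By (\ref{EqnPieces}) and Lemma \ref{LemmaLacunary}, for any $F\subseteq\Z^\nu$,
\[
\Big\|\sup_R\Big|\sum_{J\in R\cap F}E_Jf\Big|\Big\|_2\lesssim\sum_{\bn}2^{-\epsilon|\bn|}\Big(\sum_{J\in F}\|D_{J+\bn}f\|_2^2\Big)^{1/2}.
\]
The right side is $\lesssim\|f\|_2$, and it tends to zero when $F$ is the complement of a growing rectangle. This proves both kinds of convergence.

Next we claim that
\begin{equation}\label{EqnSumW}
\sum_J2^{-\epsilon(|I-J|+|K-J|)}W_{I\wedge J\wedge K}^\epsilon\lesssim2^{-\epsilon'|I-K|}W_{I\wedge K}^\epsilon.
\end{equation}
It suffices to take $\nu=1$. The terms with $j\ge i\wedge k$ contribute $\lesssim(1+|i-k|)2^{-\epsilon|i-k|}W_{i\wedge k}$. By Lemma \ref{LemmaW}(b), the term $j=i\wedge k-s$ contributes at most $2^{-\epsilon|i-k|-\epsilon s}W_{i\wedge k}$. This proves (\ref{EqnSumW}). Since $W^\epsilon\le W^{\epsilon'}$, (a) is complete.

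For (c), write $D_ITT'D_K=\sum_J(D_ITD_J)(D_JT'D_K)$ and use Lemma \ref{LemmaW}(a) and (\ref{EqnSumW}). The statement about $T^*$ is immediate. For (b), note that $D_ID_J(D_JTD_K)$ vanishes unless all entries of $I-J$ lie in $[-1,1]$, and use Lemma \ref{LemmaW}(a).
\end{proof}

\begin{prop}\label{PropHolder}
Let $0<\gamma\le1$. Suppose the functions $\phi_J$ on $\bG$ are supported in $U_0$, are bounded in $C^\gamma$, and have integral zero in each variable $y_\mu$. Then $\{\pi(\phi_J^{(J)})\}$ is a $\gamma/(2\nu)$-family.
\end{prop}
\begin{proof}
Let $\epsilon=\gamma/(2\nu)$, and let $d$ be the largest of the $2\nu$ numbers $|i_\mu-j_\mu|$, $|k_\mu-j_\mu|$. Say $d=|i_1-j_1|$; the other cases are symmetric. Convolve $\phi_J^{(J)}$ in $y_1$ with the kernel of $\psi(2^{-i_1}\sqrt{\sL_1})$. The factor at the finer scale has integral zero and the other is H\"older continuous. Hence the result is $\lesssim2^{-\gamma d}w^\epsilon_{(i_1\wedge j_1,j_2,\dots,j_\nu)}$. The remaining convolutions are handled by Lemma \ref{LemmaW}(a), and $\gamma d\ge\epsilon(|I-J|+|K-J|)$.
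\end{proof}

\begin{rmk}
Every product kernel on $\bG$ is a sum $\sum\phi_J^{(J)}$ of this kind \cite{NRS}. So Theorem \ref{ThmMain} also applies to product kernels on any number of stratified groups, and to the flag kernels of \cite{MRS}, which arise from the action of $\mathbb H^n\times\R$ on the Heisenberg group $\mathbb H^n$.

In the two-sided setting, $\sA_+$ is strictly larger than $\sA$. Let $\phi$ be H\"older continuous with small support and integral zero, and not smooth away from the origin. Decomposing the delta function in the second variable shows that $f\mapsto f*\phi$ is in $\sA_+$. This operator is not pseudolocal.
\end{rmk}

\section{Equivalence of $\sA$ and $\sA''$}\label{SectionEquiv}

In this section we work in the two-sided setting, and regard $B_J^m$ also as an integral operator. Following Definition 2.4 of \cite{St08}, operators $E_J$, $J\in\Z^2$, with smooth kernels are \emph{uniformly elementary} if for all $a,b\in\N^2$ (zero entries allowed) one can write
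\[
E_J=\sum_{\deg\alpha=a,\ \deg\beta=b}\nabla_J^\alpha E_{J,\alpha,\beta}\nabla_J^\beta,
\]
where $|\nabla_J^\gamma E_{J,\alpha,\beta}\nabla_J^\delta|\lesssim B_J^m$ for all $\gamma,\delta,m$. We use three results from \cite{St08}.
\begin{enumerate}
\item[(S1)] If the $E_J$ are uniformly elementary, then $\sum E_J$ converges strongly on $L^2$ to an element of $\sA$, and $\sum E_Jf$ converges in $\sS_0$ for $f\in\sS_0$ (Theorems 6.6 and 7.5).
\item[(S2)] $\sA\subseteq\sA''$ (Lemma 7.6 and Remark 2.8).
\item[(S3)] The volumes $V_J(x,\cdot)$ are uniformly doubling, $d_{J-l}=2^{-l}d_J$, and there is an integer $l_0\ge0$ such that
\[
\Ker A_{J+l_0}(x,y)\lesssim\frac{\chi_{\{d_J(x,y)<1/2\}}}{V_J(x,1)}\le\frac{\chi_{\{d_J(x,y)<1\}}}{V_J(x,1)}\lesssim\Ker A_{J-l_0}(x,y)
\]
(Section 5, in particular Theorem 5.2 and Corollary 5.3).
\end{enumerate}

\begin{lemma}\label{LemmaCompare}
For $m>0$ and $l\ge0$ we have $B_J^{2m}\lesssim W_J^m$, $W_J^{m+Q}\lesssim B_J^m$, and $B_{J-l}^m\le2^{lm}B_J^m$.
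\end{lemma}
\begin{proof}
The last inequality follows from $d_{J-l}=2^{-l}d_J$. By (S3),
\[
B_J^m\approx\sum_{l\ge0}2^{-lm}\frac{\chi_{\{d_J<2^l\}}}{V_J(x,2^l)}\approx\sum_{l\ge0}2^{-lm}\Ker A_{J-l}.
\]
Compare this with Lemma \ref{LemmaW}(d). The diagonal terms there give the first inequality. The second follows from $A_{J-(l,l')}\le2^{Q|l-l'|}A_{J-\max(l,l')}$.
\end{proof}

Composing a Schwartz operator of scale $J$ with $\nabla_J^\alpha$, on either side, gives another one. Also $\psi(\lambda)/\lambda^{2k}$ is smooth for every $k$, so arbitrary powers of $\sL_L$ and $\sL_R$ can be factored out of $D_J$. Consequently, for every $a\in\N^2$,
\begin{equation}\label{EqnPull}
D_J=\sum_{\deg\alpha=a}\nabla_J^\alpha D_{J,\alpha}=\sum_{\deg\alpha=a}D'_{J,\alpha}\nabla_J^\alpha
\end{equation}
with Schwartz operators $D_{J,\alpha}$, $D'_{J,\alpha}$ of scale $J$. In particular, the $D_J^2$ are uniformly elementary.

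\begin{lemma}\label{LemmaElem}
\begin{enumerate}
\item[(a)] Suppose $|T_{J,K}|\lesssim2^{-N|J-K|}W_{J\wedge K}^N$ for every $N$. Then the operators $E_J=\sum_KD_JT_{J,K}D_K$ are uniformly elementary.
\item[(b)] Uniformly elementary operators form an $N$-family for every $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By (\ref{EqnPull}), we may take $E_{J,\alpha,\beta}=\sum_K2^{(J-K)\cdot b}D_{J,\alpha}T_{J,K}D'_{K,\beta}$. Further derivatives fall on the outer factors. By Lemmas \ref{LemmaW} and \ref{LemmaCompare}, with $C$ depending only on $b$ and $\delta$,
\[
|\nabla_J^\gamma E_{J,\alpha,\beta}\nabla_J^\delta|\lesssim\sum_K2^{(C-N)|J-K|}W_{J\wedge K}^{m+Q}\le\sum_K2^{(C+m+Q-N)|J-K|}W_J^{m+Q}\lesssim B_J^m
\]
when $N$ is large. All derivatives of the kernels are thus locally bounded, so the kernels are smooth.

(b) Let $d$ be the largest of the four numbers $|i_\mu-j_\mu|$, $|k_\mu-j_\mu|$, say $d=|i_1-j_1|$. If $i_1\ge j_1$, move $4N$ left invariant derivatives from $D_I$ onto $E_J$, using (\ref{EqnPull}). Otherwise, move them from $E_J$ onto $D_I$. Either way $|D_IE_JD_K|\lesssim2^{-4Nd}W_I^NW_J^NW_K^N$, which suffices.
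\end{proof}

By (b), Theorem \ref{ThmMain} applies to the maximal truncations of any decomposition into elementary operators as in \cite{St08}. We now come to the main point. Because arbitrarily many derivatives are available, it is enough to gain in the one parameter in which the two scales differ most.

\begin{prop}\label{PropOneSided}
If $T\in\sA''$, then for all $\alpha$ and $N$,
\[
|\nabla_K^\alpha TD_K|\lesssim W_K^N,\qquad |D_JTD_K|\lesssim2^{-N|J-K|}W_{J\wedge K}^N.
\]
\end{prop}
\begin{proof}
Let $m=2N$, and take $N_0$ from the one-sided condition. By (\ref{EqnPull}), $D_K$ is a finite sum of operators $\nabla_K^\beta\pi(\phi^{(K)})$ with $\deg\beta=(N_0,N_0)$ and $\phi$ Schwartz. A smooth dyadic partition of unity gives
\[
\phi^{(K)}=\sum_{l\ge0}2^{-l(m+1)}\theta_l^{(K-l)},
\]
where the $\theta_l$ are supported in $U_0$ and bounded in $C^\infty$, and the series converges in $\sS(G\times G)$. For fixed $y$, the map
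\[
\theta\mapsto\Ker\pi(\theta)(x,y)=\int\theta(x^{-1}zy,z)\,dz
\]
is continuous from $\sS(G\times G)$ to Schwartz functions of $x$. So we may apply $T$ term by term.

Every $\nabla_{K-l}^\gamma$ derivative of $\Ker\pi(\theta_l^{(K-l)})(\cdot,y)$ is $\lesssim\Ker A_{K-l}(y,\cdot)$. By (S3), this function is a bounded multiple of a bump function $\phi^y_{K-l-l_0}$ of any fixed order. Replacing $\nabla_{K-l-l_0}$ by $\nabla_K$ in (\ref{EqnOneSided}) only makes the left side smaller. Hence, by Lemma \ref{LemmaCompare},
\[
|\nabla_K^\alpha TD_K|\lesssim\sum_{l\ge0}2^{-l(m+1)}B_{K-l-l_0}^m\lesssim B_K^m\lesssim W_K^N.
\]

For the second estimate, let $N$ be an integer and use (\ref{EqnPull}) with $a=(2N,0)$:
\[
D_JTD_K=2^{-2N(j_1-k_1)}\sum_{\deg\alpha=a}D'_{J,\alpha}\big(\nabla_K^\alpha TD_K\big).
\]
This gives $|D_JTD_K|\lesssim2^{-2N(j_1-k_1)}W_{J\wedge K}^N$. The choice $a=(0,2N)$ gives the same bound with $j_2-k_2$ in the exponent. Applying both to $T^*$ and taking adjoints gives it with $k_1-j_1$ and with $k_2-j_2$. The largest of these four numbers is at least $|J-K|/2$.
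\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmEquiv}]
Let $T\in\sA''$. By Proposition \ref{PropOneSided} and Lemma \ref{LemmaElem}(a), the operators $E_J=\sum_KD_J(D_JTD_K)D_K$ are uniformly elementary. By (S1), $T_1=\sum E_J$ is bounded on $L^2$ and lies in $\sA$.

Let $f\in\sS_0$. Then $f=\sum D_K^2f$ in $\sS$, by (S1). The function $f$ is a left divergence and a right divergence of Schwartz functions. Together with (\ref{EqnPull}), this gives $\|D_Kf\|_2\lesssim_f2^{-|k_\mu|}$ for $\mu=1,2$, and so $\sum\|D_Kf\|_2<\infty$. The operators $TD_K$ are uniformly bounded on $L^2$, so $Tf=\sum_KTD_K(D_Kf)$ is in $L^2$. It follows that $D_J^2Tf=E_Jf$, and $Tf=T_1f$.

Likewise $T^*$ agrees on $\sS_0$ with a bounded operator. Since $\sS_0$ is dense in $L^2$, that operator is $T_1^*$. Thus $T-T_1$ and its adjoint both vanish on $\sS_0$. The Euclidean Fourier transform of $\Ker(T-T_1)$ is therefore supported at the origin, and this kernel is a polynomial. It is annihilated by the derivatives in (\ref{EqnTwoSided}) once $N_0$ is large. Hence $T\in\sA$, and (S2) gives $\sA=\sA''$.

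Since $T_1\in\sA''$, Proposition \ref{PropOneSided} shows that $T_1\in\sA_N$ for every $N$. Conversely, if $T\in\bigcap\sA_\epsilon$, then $T=\sum_J\sum_KD_J(D_JTD_K)D_K$ is in $\sA$ by Lemma \ref{LemmaElem}(a) and (S1).
\end{proof}

\section{The Endpoint Estimates}\label{SectionEndpoint}

We return to the general setting and prove Theorem \ref{ThmMain}. Fix a nonzero even $h\in C_0^\infty(-\frac12,\frac12)$ with $h\ge0$, and put $\eta(\lambda)=\lambda^2\int h(s)\cos(s\lambda)\,ds$. Then $\eta>0$ on $[\frac12,2]$. Let $P_J$ and $\widetilde P_J$ be defined like $D_J$, with $\eta$ and $\psi/\eta$ in place of $\psi$. These are Schwartz operators of scale $J$, we have $D_J=P_J\widetilde P_J$, and $P_J$ is the action of a function supported in $U_J$.

\begin{lemma}\label{LemmaStopping}
Let $h_J\in L^2$, with all but finitely many equal to zero, and put
\[
u=\sup_R\Big|\sum_{J\in R}P_Jh_J\Big|,\qquad v=\Big(\sum_JA_J(|h_J|^2)\Big)^{1/2}.
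\]
Then $|\{u>\lambda\}|\lesssim\int\min(1,v^2/\lambda^2)$.
\end{lemma}
\begin{proof}
We have $P_Jh_J=\sum_{\bm}D_{J+\bm}^2P_Jh_J$ and $\|D_{J+\bm}P_J\|_{L^2\to L^2}\lesssim2^{-|\bm|}$. Applying Lemma \ref{LemmaLacunary} for each $\bm$ gives
\begin{equation}\label{EqnL2}
\|u\|_2^2\lesssim\sum_J\|h_J\|_2^2.
\end{equation}

We may assume $\lambda=1$. Let $\Omega=\{v>1\}$ and $\Omega_J=\{A_J\chi_\Omega>\frac12\}$. If $P_J(h_J\chi_{\Omega_J})(x)\ne0$, then $\by^{-1}\cdot x\in\Omega_J$ for some $\by\in U_J$. Since $\by U_J\subseteq U_{J-1}$, this forces $\sM\chi_\Omega(x)>c$, where $c=2^{-1-\sum Q_\mu}$. The set $\widetilde\Omega=\{\sM\chi_\Omega>c\}$ has measure $\lesssim|\Omega|$. Outside it, $u$ is unchanged if each $h_J$ is replaced by $h_J\chi_{\Omega_J^c}$.

On $\Omega_J^c$ we have $A_J\chi_{\Omega^c}\ge\frac12$. Using (\ref{EqnL2}) and the symmetry of $A_J$, we obtain
\[
|\{u>1\}\setminus\widetilde\Omega|\lesssim\sum_J\int_{\Omega_J^c}|h_J|^2\le2\sum_J\int|h_J|^2A_J\chi_{\Omega^c}=2\int_{\Omega^c}v^2.\qedhere
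\]
\end{proof}

\begin{prop}\label{PropControl}
Let $\{E_J\}$ be an $\epsilon$-family, let $Q_*/(Q_*+\epsilon)<r<1$, and put $b=\big(\sum_K\sM_r(D_Kf)^2\big)^{1/2}$. Then $S(Tf)\lesssim b$, and for every $0<p<1$,
\[
|\{\Ts f>\lambda\}|\lesssim\int\Theta_p(b/\lambda).
\]
\end{prop}
\begin{proof}
We use the notation (\ref{EqnPieces}). Let $L=I\wedge J\wedge K$, so that $|K-L|\le|\bm|+|\bn|$. With $\delta$ from Lemma \ref{LemmaPeetre}, put $\rho=\rho_{\bm,\bn}=2^{-(\epsilon-\delta)(|\bm|+|\bn|)}$. Then
\begin{equation}\label{EqnPointwise}
|a_I^{\bm,\bn}|\lesssim2^{-\epsilon(|\bm|+|\bn|)}W_L|D_Kf|\lesssim\rho\,\sM_r(D_Kf).
\end{equation}
Since $D_ITf=\sum_{\bm,\bn}a_I^{\bm,\bn}$, Minkowski's inequality gives $S(Tf)\lesssim b$.

For the second claim we may take $\lambda=1$. By monotone convergence we may also assume that only finitely many $E_J$ are nonzero. Put $h_I=\widetilde P_Ia_I^{\bm,\bn}$, and let $u_{\bm,\bn}$ and $v_{\bm,\bn}$ be the corresponding functions in Lemma \ref{LemmaStopping}. Then $\Ts f\le\sum u_{\bm,\bn}$.

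By Lemma \ref{LemmaW}(a), $|h_I|$ is also bounded by a multiple of the middle term of (\ref{EqnPointwise}). As $U_I\subseteq U_L$, Lemma \ref{LemmaW}(c) shows that $A_I(|h_I|^2)^{1/2}$ obeys the same bound. Hence $v_{\bm,\bn}\lesssim\rho\,b$. Choose $c>0$ so that $c\sum\rho_{\bm,\bn}^{1/2}=1$. Lemma \ref{LemmaStopping} gives
\[
|\{\Ts f>1\}|\le\sum_{\bm,\bn}|\{u_{\bm,\bn}>c\rho^{1/2}\}|\lesssim\sum_{\bm,\bn}\int\min(1,\rho b^2)\le\sum_{\bm,\bn}\rho^{p/2}\int\Theta_p(b),
\]
and the last series converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By homogeneity, the bounds below depend linearly on the constant of the family, in the sense that we may normalize this constant to be $1$. Lemma \ref{LemmaClassical}(a), with exponents $q/r$ and $2/r$, gives
\begin{equation}\label{EqnFS}
\Big\|\Big(\sum_K(\sM_rg_K)^2\Big)^{1/2}\Big\|_q\lesssim\Big\|\Big(\sum_K|g_K|^2\Big)^{1/2}\Big\|_q\qquad(r<q<\infty).
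\end{equation}

\emph{Proof of (\ref{EqnHardy}).} Choose $r<p$, so that $\|b\|_p\lesssim\|Sf\|_p$. Apply Proposition \ref{PropControl} with $\Theta_{p/2}$, and integrate against $\lambda^{p-1}d\lambda$. This gives $\|\Ts f\|_p\lesssim\|b\|_p$. The bound for $S(Tf)$ follows from $S(Tf)\lesssim b$.

\emph{Proof of (\ref{EqnWeak}).} Fix $r<p<1$. Split each $D_Kf$ into its restrictions to $\{Sf>1\}$ and $\{Sf\le1\}$. Apply (\ref{EqnFS}) with $q=p$ to the first part and with $q=2$ to the second. Since $\Theta_p(s+t)\lesssim s^p+t^2$, we get $\int\Theta_p(b)\lesssim\int\Theta_p(Sf)$. Now replace $f$ by $f/\lambda$. Proposition \ref{PropControl} and Lemma \ref{LemmaSquare} give
\begin{equation}\label{EqnModular}
|\{\Ts f>\lambda\}|\lesssim\int\Psi_{\sigma-1}(|f|/\lambda),
\end{equation}
which implies (\ref{EqnWeak}).

\emph{Proof of (\ref{EqnLp}).} For $1<p\le\frac32$, integrating (\ref{EqnModular}) gives
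\[
\|\Ts f\|_p^p\lesssim\|f\|_p^p\int_0^\infty\Psi_{\sigma-1}(s)s^{-p-1}\,ds\lesssim(p-1)^{-\sigma}\|f\|_p^p.
\]
The adjoints $E_J^*$ also form an $\epsilon$-family. By duality, $\|T\|_{L^p\to L^p}\lesssim p^\sigma$ for $p\ge3$.

To pass from $T$ to $\Ts$, assume again that the family is finite. Lemma \ref{LemmaLacunary} gives
\[
\Ts f\lesssim\sum_{\bm,c}\sM(T_{\bm,c}f),\qquad T_{\bm,c}=\sum_{J+\bm\equiv c}D_{J+\bm}^2E_J.
\]
The operator $D_ID_{J+\bm}(D_{J+\bm}E_JD_K)$ vanishes unless all entries of $I-J-\bm$ lie in $[-1,1]$. In that case it is dominated by a multiple of $2^{-\epsilon(|\bm|+|K-J|)}W_{I\wedge J\wedge K}$. So $T_{\bm,c}$ is the sum of an $\epsilon/2$-family with constant $\lesssim2^{-\epsilon|\bm|/2}$. Since $\sM$ is uniformly bounded on $L^p$ for $p\ge3$, summing in $\bm$ proves (\ref{EqnLp}) in this range. The range $\frac32<p<3$ follows by interpolation.

\emph{Proof of (\ref{EqnRearr}).} Fix $t$, and put $s_k=f^*(2^kt)$ and $\lambda_0=\sC_\sigma f^*(t)$. We may assume $f\neq0$. Write $f=f_0+\sum_{k\ge0}g_k$, with convergence in $L^2$, where
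\[
f_0=(|f|-s_0)_+\operatorname{sgn}f,\qquad g_k=\big(\min(|f|,s_k)-\min(|f|,s_{k+1})\big)\operatorname{sgn}f.
\]
The function $f_0$ lives on a set of measure at most $t$, and $f_0^*(s)\le f^*(s)\le\lambda_0t/s$ for $s<t$. By (\ref{EqnWeak}), for $\Lambda\ge1$,
\[
|\{\Ts f_0>\Lambda\lambda_0\}|\lesssim\frac1{\Lambda\lambda_0}\int_0^tf^*(s)\log^{\sigma-1}\Big(e+\frac ts\Big)ds\lesssim\frac t\Lambda.
\]
Taking $\Lambda$ large gives $(\Ts f_0)^*(t)\lesssim\lambda_0$.

Next, $|g_k|\le s_k-s_{k+1}$, and $g_k$ lives on a set of measure at most $2^{k+1}t$. The quantity $F^{**}(t)=\frac1t\int_0^tF^*$ is subadditive in $F$, and is at most $t^{-1/p}\|F\|_p$. Apply (\ref{EqnLp}) to $g_k$ with $p=k+2$, and sum by parts:
\[
\Big(\sum_k\Ts g_k\Big)^{**}(t)\lesssim\sum_k(k+2)^\sigma(s_k-s_{k+1})\lesssim\sum_k(k+1)^{\sigma-1}s_k\lesssim\lambda_0.
\]
Altogether $(\Ts f)^*(2t)\lesssim\sC_\sigma f^*(t)\approx\sC_\sigma f^*(2t)$.
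\end{proof}

\begin{cor}\label{CorAE}
The operators $T$ and $E_J$ extend to all $f$ with $\sC_\sigma f^*(1)<\infty$, and (\ref{EqnWeak})--(\ref{EqnRearr}) remain true. For such $f$, $\sum_{J\in R}E_Jf\to Tf$ almost everywhere as $R\uparrow\Z^\nu$.
\end{cor}
\begin{proof}
The functions $f_k=f\chi_{\{1/k<|f|<k\}}$ are in $L^2$, and $\sC_\sigma(f-f_k)^*(t)\to0$ for each $t$ by dominated convergence. By (\ref{EqnRearr}), $Tf_k$ and $E_Jf_k$ converge in measure. The limits define the extensions, and the estimates follow from Fatou's lemma. By Proposition \ref{PropAlgebra}(a),
\[
\limsup_{R\uparrow\Z^\nu}\Big|\sum_{J\in R}E_Jf-Tf\Big|\le\Ts(f-f_k)+|T(f-f_k)|,
\]
and the right side tends to zero in measure.
\end{proof}

\section{Optimality}\label{SectionSharp}

In this section we work in the two-sided setting. Identify $G$ with $\R^N$ by the exponential map, and let $H_l$ be the Hilbert transform in the $l$th variable. We show that $T_0$, viewed under a suitable magnification, becomes a multiple of $H_1\cdots H_\sigma$.

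\begin{prop}\label{PropLimit}
There are measure preserving affine bijections $\Xi_\tau:\R^N\to G$ and a constant $c_0\ne0$ such that, with $\sU_\tau f=f\circ\Xi_\tau$,
\[
\sU_\tau T_0\,\sU_\tau^{-1}\to c_0H_1\cdots H_\sigma
\]
strongly on $L^2(\R^N)$ as $\tau\to0$.
\end{prop}
\begin{proof}
Suppose first that $G$ is not abelian. Since $V_1$ generates the Lie algebra, there is a $Y\in V_1$ with $[Y,X^{(1)}]\ne0$. Put $x_0=e^Y$. The vectors $\operatorname{Ad}(x_0^{\pm1})X^{(1)}$ have nonzero component $\pm[Y,X^{(1)}]$ in the second layer. Moreover, $Z_R(x_0)=(\operatorname{Ad}(x_0^{-1})Z)_L(x_0)$ for every $Z$ in the Lie algebra. It follows that $X_L^{(1)}(x_0)$ is not in the span of the $X_R^{(i)}(x_0)$, and that $X_R^{(1)}(x_0)$ is not in the span of the $X_L^{(i)}(x_0)$.

We may therefore choose affine functions $u_1,u_2$, vanishing at $x_0$, such that at $x_0$
\[
X_L^{(1)}u_1\ne0,\qquad X_R^{(1)}u_2\ne0,\qquad X_R^{(i)}u_1=X_L^{(i)}u_2=0\quad\text{for all }i.
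\]
They are linearly independent. Complete them to affine coordinates $u_1,\dots,u_N$ centered at $x_0$. If $G$ is abelian, take $x_0=0$ and any linear coordinates with $X^{(1)}u_1\ne0$.

Let $\Xi'_\tau(v)$ be the point with $u_l=\tau^2v_l$ for $l\le\sigma$ and $u_l=\tau v_l$ for $l>\sigma$. If $Z$ is a smooth vector field on $G$, the pullback of $\tau^2Z$ under $\Xi'_\tau$ is
\[
\sum_{l\le\sigma}(Zu_l)(\Xi'_\tau v)\,\partial_l+\tau\sum_{l>\sigma}(Zu_l)(\Xi'_\tau v)\,\partial_l.
\]
This converges to $\sum_{l\le\sigma}(Zu_l)(x_0)\partial_l$, locally in $C^\infty$. Let $\Xi_\tau$ be $\Xi'_\tau$ followed by the group dilation that makes the composition measure preserving. Since $T_0$ commutes with dilations, conjugating by $\Xi_\tau$ or by $\Xi'_\tau$ has the same effect on it.

Let $Z_{i,\tau}$ be the pullback of $\tau^2X_L^{(i)}$ under $\Xi'_\tau$. Then $Z_{i,\tau}\to c_i\partial_1$, where $c_i=X_L^{(i)}u_1(x_0)$ and $c_1\ne0$. Let $\Delta_\tau=-\sum Z_{i,\tau}^2$, a self-adjoint operator conjugate to a multiple of $\sL_L$, and let $\Delta=-|c|^2\partial_1^2$. We have $\Delta_\tau\phi\to\Delta\phi$ in $L^2$ for $\phi\in C_0^\infty$, and $C_0^\infty$ is a core for $\Delta$. Hence $\Delta_\tau\to\Delta$ in the strong resolvent sense, and $F(\Delta_\tau)\to F(\Delta)$ strongly for bounded continuous $F$. Taking $F(\lambda)=\sqrt{|\lambda|}/(1+|\lambda|)$, we get
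\[
\Delta_\tau^{1/2}\phi=F(\Delta_\tau)(1+\Delta_\tau)\phi\to\Delta^{1/2}\phi.
\]

The operators $R_\tau=\sU_\tau\sR_L\,\sU_\tau^{-1}$ are contractions, and $R_\tau\Delta_\tau^{1/2}\phi=Z_{1,\tau}\phi\to c_1\partial_1\phi$. Thus $R_\tau\Delta^{1/2}\phi\to c_1\partial_1\phi$. Since $\Delta^{1/2}C_0^\infty$ is dense in $L^2$, $R_\tau$ converges strongly to $c_1\partial_1\Delta^{-1/2}=-(c_1/|c|)H_1$. This finishes the abelian case.

In the non-abelian case, the same argument shows that $\sU_\tau\sR_R\,\sU_\tau^{-1}$ converges strongly to a nonzero multiple of $H_2$. Products of strongly convergent contractions converge strongly.
\end{proof}

A lower bound of the following kind for the multiple Hilbert transform is due to \cite{STZ}. We include a short proof of the version we need.

\begin{lemma}\label{LemmaHilbert}
Let $\sigma\in\{1,2\}$, and let $g\ge0$ be nonincreasing, right continuous and bounded, with bounded support. There is an $F$ on $\R^N$ with $F^*=g$ and $(H_1\cdots H_\sigma F)^*\gtrsim\sC_\sigma g$.
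\end{lemma}
\begin{proof}
Multiplying by the characteristic function of a unit cube in the other variables, we may take $N=\sigma$. We may also assume $g\ne0$. If $\sigma=1$, let $F(v)=g(-v)$ for $v<0$ and $F=0$ otherwise. Then $\pi H_1F(x)\ge\frac12\sC_1g(x)$ for $x>0$, and the right side is nonincreasing.

If $\sigma=2$, let $F(-u,-v)=g(\max(u,v)^2)$ for $u,v>0$, and $F=0$ elsewhere. Then $F^*=g$, and for $x,y>0$,
\[
\pi^2H_1H_2F(x,y)=\mathcal I(x,y):=\int_0^\infty\!\!\int_0^\infty\frac{g(\max(u,v)^2)}{(x+u)(y+v)}\,du\,dv.
\]
Put $\bar g(s)=\frac1s\int_0^sg$. For $x\le y$, the region $u,v<x$ gives $\mathcal I(x,y)\ge x\bar g(x^2)/(4y)$. Therefore, with $\lambda=\frac1{16t}\int_0^t\bar g$,
\[
|\{\mathcal I>\lambda\}|\ge\int_0^{\sqrt t}x\Big(\frac{\bar g(x^2)}{4\lambda}-1\Big)dx=\frac{3t}2.
\]
So $\mathcal I^*(t)\ge\lambda$. Now $\int_0^t\bar g=\int_0^tg(s)\log(t/s)\,ds$, and $\int_0^t\bar g\ge\int_0^tg$. This accounts for the part $s<t$ of $\sC_2g(t)$.

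On the square $0<x,y<\sqrt{2t}$, which has area $2t$, the region $\frac12\sqrt t<u<v$ gives
\[
\mathcal I(x,y)\ge\frac1{16}\int_{\sqrt t/2}^\infty g(v^2)\log\frac{2v}{\sqrt t}\,\frac{dv}v\ge\frac1{64}\int_t^\infty g(s)\log\frac{es}t\,\frac{ds}s.
\]
This accounts for the part $s>t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSharp}]
Apply Lemma \ref{LemmaHilbert} to $g_k=\min(g,k)\chi_{(0,k)}$, obtaining $F_k$. By Proposition \ref{PropLimit}, we may choose $\tau$ so that $f_k=\sU_\tau^{-1}F_k$ satisfies
\[
\|\sU_\tau T_0f_k-c_0H_1\cdots H_\sigma F_k\|_2\le1/k.
\]
Since $\sU_\tau$ preserves rearrangements, $f_k^*=g_k\le g$, and
\[
(T_0f_k)^*(t)\ge|c_0|(H_1\cdots H_\sigma F_k)^*(2t)-\frac1{k\sqrt t}\ge c\,\sC_\sigma g_k(t)-\frac1{k\sqrt t}.
\]
Now let $k\to\infty$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorRI}]
Part 1 follows from (\ref{EqnRearr}), Theorem \ref{ThmSharp} and the Fatou property.

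For the other parts, let $g=\chi_{(0,1)}$. Then $\sC_\sigma g(t)\gtrsim\log^\sigma(1/t)$ for $t<1$, and $\sC_\sigma g(t)\gtrsim t^{-1}\log^{\sigma-1}t$ for $t>1$. Integrating over $t<e^{-p}$ when $p\ge2$, and over $t>e^{1/(p-1)}$ when $p\le2$, we get $\|\sC_\sigma g\|_p\gtrsim\max(p,p')^\sigma$. With Theorem \ref{ThmSharp} and (\ref{EqnLp}), this proves part 2.

Finally, apply Theorem \ref{ThmSharp} to $sg$, with $s$ large and $t=c's\log^{\sigma-1}s$. If $c'$ is small, then $(T_0f_k)^*(t)>1$ for some $k$. Hence $t\le|\{|T_0f_k|>1\}|\le\int\Phi(|f_k|)\le\Phi(s)$.
\end{proof}

\section{Closing Remarks}

Corollary \ref{CorRI} describes the algebra as a whole. It does not say which individual two-sided convolution operators are of weak type $(1,1)$. Proposition \ref{PropLimit} suggests that there is a criterion in the style of \cite{PS}, but we have not proved one.

For general commuting actions, Theorem \ref{ThmMain} is only an upper bound. The abelian two-sided setting shows that $\nu$ need not be the best exponent. Also, Definition \ref{DefnFamily} builds in cancellation in every parameter. Thus on product spaces our theorem does not include the paraproducts that are allowed in \cite{RFe,CLLP}.

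The algebras of \cite{St14} are built from families of vector fields that need not commute. We used commutativity to form the joint spectral localizations $D_J$, on which Lemmas \ref{LemmaPeetre} and \ref{LemmaLacunary} depend. Whether Theorem \ref{ThmMain} holds in that generality is a question we leave open.

\end{document}
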